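# Sharp rates for online distributed averaging and for decentralized optimization with a stochastic dual oracle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve every term in the error bound of Zhang, Pananjady and Romberg for online stochastic distributed averaging, and we determine the asymptotic minimax risk with sharp constants. On the worst network with $N$ nodes and condition number $\kappa$, decentralization turns the centralized risk $\sigma^2/T$ into $\sigma^2/(T-(1+o(1))\tau)$, for an explicit $\tau\le\frac14\sqrt\kappa\ln N$. The lower bound holds against all algorithms. We then treat smooth strongly convex objectives with a stochastic dual oracle, an extension those authors left open. With condition number $Q$ and $S$ oracle calls per node, the optimal statistical error per node has order $\frac{\sigma^2}{S}\big(\frac1N+\frac{(Q-1)^2}{Q}\big)$, provided the dimension is at least logarithmic in $NS$. We attain it with accelerated communication. In particular, for fixed $Q>1$ no dual method achieves a linear speedup in $N$.

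## 1. The problem and previous results

A connected graph on $N\ge2$ nodes carries a *gossip matrix* $L$. As in [1, 2], $L$ is symmetric and positive semidefinite, its kernel consists of the constant vectors, and $L_{ij}=0$ for distinct non-adjacent nodes. Its nonzero eigenvalues lie in a known interval $[\lambda,\kappa\lambda]$ with $\kappa>1$.

At times $t=1,\dots,T$, node $i$ observes $R_{i,t}\in\mathbb R^n$ with mean $\mu_i$ and covariance $\Sigma_i$. Observations are independent. Neighbors communicate once between consecutive observations. Each node outputs an estimate $\hat\theta_i$ of $\bar\mu=\frac1N\sum_i\mu_i$. Put

$$
\mathcal R=\mathbb E\sum_i\|\hat\theta_i-\bar\mu\|^2,\qquad B^2=\sum_i\|\mu_i-\bar\mu\|^2,\qquad \sigma^2=\frac1N\sum_i\operatorname{tr}\Sigma_i,
$$

$$
\gamma=\ln\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\ge\frac2{\sqrt\kappa},\qquad \tau=\frac{\ln N}{2\gamma},\qquad K=\lceil\sqrt\kappa\rceil .
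$$

The centralized sample mean has $\mathcal R=\sigma^2/T$.

**The theorem being improved.** Zhang, Pananjady and Romberg [1, Theorem 1] prove, for $T\ge2k^*$ with $1\le k^*=O(\sqrt\kappa)$, that their method satisfies

$$
\mathcal R\le\frac{16\kappa}{T^2}e^{-T/(2\sqrt\kappa)}B^2+\frac{2\sum_j\max_i(\Sigma_i)_{jj}}T+\frac{24(k^*+\sqrt\kappa)N\sigma^2}{T^2}.\tag{1}
$$

The last term falls to the centralized level only when $T\gtrsim N\sqrt\kappa$.

**Other upper bounds.** Running consensus [3] approaches the centralized variance but is not accelerated. Methods that combine mini-batches with several gossip steps [4, 5], most recently that of Sun and Yuan [6], reach $\mathcal R\le\varepsilon$ in $\tilde O(\sigma^2/\varepsilon+\sqrt\kappa\ln(1/\varepsilon))$ steps, where $\tilde O$ hides logarithms.

For averaging there is also a folklore method: collect $M$ samples, then run Chebyshev gossip. A delayed version appears in [7]. It gives

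$$
\mathcal R\le\frac{\sigma^2}M+\frac{B^2+N\sigma^2/M}{\cosh^2(\gamma(T-M))}.\tag{2}
$$

The noise terms here are already $O(\sigma^2/T)$ once $T\gtrsim\sqrt\kappa\ln N$. However, the optimal variance constant requires $M=T-o(T)$, whereas the optimal bias exponent requires $M=o(T)$.

**Lower bounds.** The bounds in [2, 5] concern span-type or zero-respecting methods and do not determine constants. Subdivided expanders are known to have distances of order $\sqrt\kappa\ln N$; see the account in [8].

**General objectives.** Methods with a stochastic dual oracle were developed in [9, 10], with guarantees on objective value and constraint violation. Optimal methods for smooth strongly convex objectives are listed as an open problem in [1]; see also the survey [11]. I know of no earlier matching statistical bounds for this oracle.

## 2. New results

### Averaging

**Theorem 1.** Let $1\le M\le T$ and $m=\min(K,M)$. The algorithm of Section 3 broadcasts one vector per node per round, stores $O(1)$ vectors per node, and satisfies

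$$
\mathcal R\le\frac{B^2}{\cosh^2(\gamma(T-m))}+\frac{\sigma^2}M+\frac{20(\sqrt\kappa+1)N\sigma^2}{M^2}e^{-2\gamma(T-M)}.\tag{3}
$$

For $M=T$, each term of (3) is at most the corresponding term of (1). If $T>\tau+3\sqrt\kappa$, the choice $M=T-\lceil\tau+\sqrt\kappa\rceil$ gives

$$
\boxed{\ \mathcal R\le4e^{-2\gamma(T-K)}B^2+\frac{\sigma^2}{T-\tau-3\sqrt\kappa}\ }\tag{4}
$$

Neither choice requires knowledge of $B$ or $\sigma$.

Compared with (1), the bias exponent in (4) is at least eight times larger, and the leading variance term is exactly the centralized one. The second-order coefficient drops from $N\sqrt\kappa$ to $\sqrt\kappa\ln N$. The trade-off in (2) disappears.

The next theorem shows that the exponent $2\gamma$, the leading constant $1$ and the delay $\tau$ are all optimal. Fix $\kappa>1$, $n$, and $b,\sigma>0$, and define

$$
\mathcal M(N,T)=\sup_{\text{networks}}\ \inf_{\text{algorithms}}\ \sup_{\text{distributions}}\mathcal R .
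$$

Networks have $N$ nodes and condition number at most $\kappa$. Distributions have $B^2\le Nb^2$ and average variance at most $\sigma^2$. Algorithms may be nonlinear and randomized, may know the whole graph, and may send messages of unlimited size.

**Theorem 2.** Fix $\eta\in(0,1)$. There are $c,C>0$, independent of $N$ and $T$, such that for all sufficiently large $N$:

**(a)** For every $T\ge(1+\eta)\tau$,
$$
\frac{\sigma^2}{T-(1-\eta)\tau}\le\mathcal M(N,T)\le\frac{\sigma^2}{T-\tau-C}.
$$

**(b)** For every $1\le T\le(1-\eta)\tau$,
$$
cNe^{-2(1+\eta)\gamma T}\le\mathcal M(N,T)\le CNe^{-2\gamma T}.
$$
This lower bound holds even for noiseless observations.

Thus, for fixed $\delta>0$, the worst-case time needed to come within a factor $1+\delta$ of the centralized risk is $(1+1/\delta+o(1))\tau$.

### Smooth strongly convex objectives

Now node $i$ holds an $\alpha$-strongly convex, $\beta$-smooth function $f_i:\mathbb R^n\to\mathbb R$. Let $g_i=f_i^*$ be its convex conjugate. A call to the *stochastic dual oracle* at $y$ returns $\nabla g_i(y)+\xi$. Given the past, the noises have mean zero, are independent across nodes, and satisfy $\mathbb E\|\xi\|^2\le\sigma_i^2$.

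Let $\theta^*$ minimize $\sum_if_i$, and put

$$
\mathcal R=\mathbb E\sum_i\|\hat\theta_i-\theta^*\|^2,\qquad\sigma^2=\frac1N\sum_i\sigma_i^2,\qquad Q=\frac\beta\alpha,\qquad\rho=\frac{(Q-1)^2}Q .
$$

Define $B$ as before, using the local minimizers $\mu_i=\nabla g_i(0)$. Averaging is the case $f_i(\theta)=\frac12\|\theta-\mu_i\|^2$, in which $Q=1$.

**Theorem 3.** Let $K'=\big\lceil\frac1{2\gamma}\ln\frac{12Q}{\rho+1/N}\big\rceil$. For all integers $J,q\ge1$, the algorithm of Section 5 uses $S=3Jq$ calls per node and $2JK+K'$ gossip rounds, and satisfies

$$
\mathcal R\le3Qe^{-J/\sqrt{2Q}}B^2+\frac{72(1+N\rho)\sigma^2}S .
$$

**Theorem 4.** Let $Q\ge1$, $S\ge1$, $\sigma>0$ and $n\ge4+\log_2(NS)$. Consider any randomized algorithm with unlimited communication that makes at most $S$ dual calls per node. Its worst-case risk is at least

$$
10^{-5}\,\frac{(1+N\rho)\sigma^2}S .
$$

This holds even for additive Gaussian noise and instances with $B^2\le4N\sigma^2/S$.

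To express Theorem 3 as a complexity bound, put $\ell_\varepsilon=\ln(2+QB^2/\varepsilon)$. Then $\mathcal R\le\varepsilon$ is reached with

$$
O\Big(\sqrt Q\,\ell_\varepsilon+\frac{(1+N\rho)\sigma^2}\varepsilon\Big)\ \text{calls per node}\qquad\text{and}\qquad O\big(\sqrt{Q\kappa}\,\ell_\varepsilon\big)+K'\ \text{rounds}.
$$

By Theorem 4, the statistical term is optimal up to an absolute constant. For $Q\ge2$ we have $K'=O(\sqrt\kappa)$. The number of rounds then has the order $\sqrt{Q\kappa}\ln(1/\varepsilon)$, which span-type methods need for large $Q$ even with exact oracles [2].

In the online model, take $q=K$. For $T\ge2K'+10K$ this gives, with an absolute constant $c>0$,

$$
\mathcal R=O\big(Qe^{-cT/\sqrt{Q\kappa}}B^2+(1+N\rho)\sigma^2/T\big).
$$

For $Q\ge2$, the optimal statistical error per node is $\Theta(Q\sigma^2/S)$, however many nodes there are. With primal stochastic gradients, in contrast, the statistical error decreases like $1/N$ [5, 6].

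## 3. Proof of Theorem 1

Stack the nodes' vectors as the rows of an $N\times n$ matrix, and use the Frobenius norm for such matrices. Let $\Pi=\mathbf1\mathbf1^\top/N$ and $P=I-\Pi$. Let $\mathsf T_k$ and $\mathsf U_k$ be the Chebyshev polynomials of the first and second kind. Define

$$
W=\frac{(\kappa+1)I-2L/\lambda}{\kappa-1},\qquad\delta_k=\frac1{\cosh(\gamma k)},\qquad C_k=\delta_k\mathsf T_k(W).
$$

We have $W\mathbf1=\cosh(\gamma)\mathbf1$, and the other eigenvalues of $W$ lie in $[-1,1]$. Hence $C_k$ commutes with $P$, and

$$
C_k\Pi=\Pi,\qquad\|C_kP\|_{\rm op}\le\delta_k\le2e^{-\gamma k}.\tag{5}
$$

**The algorithm.** Let $\bar R_t=\frac1t\sum_{s\le t}R_s$ and $\Delta_t=\bar R_t-\bar R_{t-1}$. Set $v_m=\bar R_m$, set $v_t=\Delta_t$ for $m<t\le M$, and set $v_t=0$ otherwise. Starting from $u_0=u_{-1}=0$, compute

$$
u_t=2Wu_{t-1}-u_{t-2}+\delta_{T-t}v_t\quad(1\le t\le T),\qquad\hat\Theta=u_T-Wu_{T-1}.
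$$

Only $u_1,\dots,u_{T-1}$ are broadcast.

Feeding increments into a consensus iteration comes from dynamic consensus [12], and the recurrence is Clenshaw's [13]. The combination works because the means enter only through $v_m$, which is mixed for almost the whole horizon. All later inputs have mean zero and serve to cancel the noise in $v_m$.

**Error decomposition.** The recurrence gives $u_t=\sum_{s\le t}\mathsf U_{t-s}(W)\delta_{T-s}v_s$. Since $\mathsf U_k(x)-x\mathsf U_{k-1}(x)=\mathsf T_k(x)$, with $\mathsf U_{-1}=0$,

$$
\hat\Theta=C_{T-m}\bar R_m+\sum_{t=m+1}^MC_{T-t}\Delta_t .
$$

Substitute $\bar R_m=\bar R_M-\sum_{t=m+1}^M\Delta_t$ and use (5):

$$
\hat\Theta-\Pi\mu=C_{T-m}P\mu+\Pi(\bar R_M-\mu)+C_{T-m}P(\bar R_M-\mu)+\sum_{t=m+1}^M(C_{T-t}-C_{T-m})P\Delta_t.\tag{6}
$$

At node $i$ we have $\operatorname{Cov}(\bar R_{i,s},\bar R_{i,t})=\Sigma_i/\max(s,t)$. It follows that $\Delta_2,\dots,\Delta_M$ and $\bar R_M-\mu$ are centered and mutually uncorrelated, and

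$$
\mathbb E\|\Delta_t\|^2=\frac{N\sigma^2}{t(t-1)},\qquad\mathbb E\|\bar R_M-\mu\|^2=\frac{N\sigma^2}M,\qquad\mathbb E\|\Pi(\bar R_M-\mu)\|^2=\frac{\sigma^2}M .
$$

Since also $\Pi P=0$, all terms of (6) are orthogonal in mean square. For $t>m$ we have $\|(C_{T-t}-C_{T-m})P\|_{\rm op}\le2\delta_{T-t}$. Therefore

$$
\mathcal R\le\delta_{T-m}^2B^2+\frac{\sigma^2}M+N\sigma^2e^{-2\gamma T}\Big[\frac{4e^{2\gamma m}}M+16\sum_{t=m+1}^M\frac{e^{2\gamma t}}{t(t-1)}\Big].\tag{7}
$$

**Proof of (3).** Either $m=M$ or $m=K\ge2/\gamma$. The functions $e^{2\gamma t}/t$ and $e^{\gamma t}/t^2$ increase for $t\ge2/\gamma$. In both cases, therefore,

$$
\frac{e^{2\gamma m}}M\le\frac{me^{2\gamma M}}{M^2},\qquad\sum_{t=m+1}^M\frac{e^{2\gamma t}}{t(t-1)}\le\frac{2e^{\gamma M}}{M^2}\cdot\frac{e^{\gamma M}}{1-e^{-\gamma}}=\frac{(\sqrt\kappa+1)e^{2\gamma M}}{M^2}.
$$

Since $m\le\sqrt\kappa+1$, inequality (7) gives (3).

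**Proof of (4).** The stated $M$ satisfies $M\ge T-\tau-2\sqrt\kappa>\sqrt\kappa$ and $Ne^{-2\gamma(T-M)}\le e^{-4}$. Because $40e^{-4}<1$, the last two terms of (3) sum to at most

$$
\sigma^2\Big(\frac1M+\frac{\sqrt\kappa}{M^2}\Big)\le\frac{\sigma^2}{M-\sqrt\kappa}\le\frac{\sigma^2}{T-\tau-3\sqrt\kappa}.
$$

The bias term is bounded by (5).

**Comparison with (1).** Take $M=T$. The comparison of the noise terms follows from $k^*\ge1$ and $\sigma^2\le\sum_j\max_i(\Sigma_i)_{jj}$.

For the bias, put $x=T/\sqrt\kappa$. We need $\cosh(\gamma(T-m))\ge\frac x4e^{x/4}$. For $x\le2$ the right side is below $1$. For $x=2+s$ with $s\ge0$, it is at most $0.83e^{3s/4}$. Since $m\le2\sqrt\kappa$, the left side is at least $\cosh2s$. By the AM–GM inequality, $\cosh 2s\ge2\cdot3^{-3/4}e^s>0.87e^s$. ∎

## 4. Proof of Theorem 2

### 4.1 Upper bounds

For (b), take $M=1$ in (3) and use $Ne^{-2\gamma T}\ge1$.

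For (a), put $x=T-\tau\ge\eta\tau$. The bias term in (4) is at most $4b^2e^{2\gamma K}e^{-2\gamma x}\le C'\sigma^2/x^2$, where $C'$ depends only on $\kappa,b,\sigma$. For large $N$,

$$
\frac1{x-3\sqrt\kappa}+\frac{C'}{x^2}\le\frac1{x-3\sqrt\kappa-C'}.
$$

### 4.2 Networks with slowly growing balls

**Lemma 5.** Fix $\kappa>1$ and $\eta'>0$. There is $C_0$ such that, for every sufficiently large $N$, some $N$-node network with condition number at most $\kappa$ has the following property: every ball of radius $k\ge0$ contains at most $C_0e^{2(1+\eta')\gamma k}$ nodes.

We obtain $L$ by discretizing a wave propagator on a hyperbolic surface. Wave propagation has been used before to relate eigenvalues to distances [14]. We need three published facts.

* **Spectral gap.** Let $X_0$ be a closed connected orientable hyperbolic surface whose first nonzero Laplace eigenvalue satisfies $\lambda_1\ge1/4$. For a uniformly random degree-$D$ cover, $\lambda_1\to1/4$ in probability as $D\to\infty$ [15]. We take $X_0$ to be the Bolza surface, which has area $4\pi$ and $\lambda_1>3$ [16]. So for each $0<a<1/2$ and every large $D$, there is a connected degree-$D$ cover with $\lambda_1\ge a^2$.
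* **Ordering.** The vertices of a finite connected graph can be ordered so that consecutive vertices are at distance at most three [17].
* **Finite propagation speed.** Let $\Delta\ge0$ be the Laplacian of a closed Riemannian manifold. Solutions of $\partial_t^2u+\Delta u-a^2u=0$ propagate at speed at most one [18].

*Proof.* Choose $a<1/2$ close to $1/2$ and put $s=\gamma/a$. Choose $h>0$ below the injectivity radius of $X_0$. These choices can be made so that

$$
s+16h\le2(1+\eta')\gamma .
$$

Let $X$ be a cover as above, of degree $\lfloor Nh^2/4\rfloor$. Its injectivity radius also exceeds $h$. For large $N$ we have $\pi h^2/2\le\operatorname{area}(X)/N\le\pi h^2$.

*Partition.* Take the Voronoi cells of a maximal $2h$-separated subset of $X$. Each cell has area at least $\pi h^2$ and diameter at most $4h$. The graph of touching cells is connected. By the ordering fact, we can list the cells so that the union of any two consecutive cells has diameter at most $16h$.

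Sweep through the cells in this order, cutting $X$ into $N$ measurable sets $E_1,\dots,E_N$ of equal area. No $E_i$ has larger area than any cell, so each lies within two consecutive cells. Thus $\operatorname{diam}E_i\le16h$.

*Network.* Join distinct $i,j$ when $\operatorname{dist}(E_i,E_j)\le s$. Let $\chi_i$ be the $L^2$-normalized indicator of $E_i$, and set

$$
\mathcal W=\cos\big(s\sqrt{\Delta-a^2}\big),\qquad\widehat W_{ij}=\langle\chi_i,\mathcal W\chi_j\rangle,\qquad L=\cosh(\gamma)I-\widehat W .
$$

The operator $\mathcal W$ is self-adjoint. It maps an initial position with zero initial velocity to the solution of the above wave equation at time $s$. By finite propagation speed, $L_{ij}=0$ for distinct non-adjacent nodes.

On constants, $\mathcal W$ acts as multiplication by $\cosh(sa)=\cosh\gamma$. On mean-zero functions its norm is at most one, because $\lambda_1\ge a^2$. The isometry $x\mapsto\sum_ix_i\chi_i$ sends constant vectors to constants and mean-zero vectors to mean-zero functions. Hence $L\mathbf1=0$, and all other eigenvalues of $L$ lie in $[\cosh\gamma-1,\cosh\gamma+1]$. These endpoints are positive and have ratio $\kappa$. In particular, the graph is connected.

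*Balls.* Fix a point of $E_i$. If $j$ is within graph distance $k$ of $i$, then $E_j$ lies within distance $r=k(s+16h)+16h$ of that point. A ball of radius $r$ in $X$ has area at most $2\pi(\cosh r-1)\le\pi e^r$. The number of such $j$ is therefore at most $2h^{-2}e^{16h}e^{(s+16h)k}$. ∎

### 4.3 Lower bounds

Use the network of Lemma 5 with $\eta'=\eta/2$, and let $d_{ij}$ denote graph distance. The output of node $i$ can depend only on the first $(T-d_{ij})_+$ observations of each node $j$. We use only the first coordinate and set the others to zero.

Let $p$ be the density $b^{-1}\cos^2(\pi x/(2b))$ on $[-b,b]$. Its Fisher information is $I_0=\pi^2/b^2$. We use the van Trees inequality [19]: if a scalar parameter has prior $p$ and the data have Fisher information $I$, then every estimator has Bayes mean squared error at least $1/(I+I_0)$.

**(a)** Draw the $\mu_j$ independently from $p$, so that $B^2\le Nb^2$. Use $N(0,\sigma^2)$ noise. Given all observations that can reach node $i$, the $\mu_j$ remain independent, so their posterior variances add. The van Trees and Jensen inequalities give

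$$
\mathbb E\|\hat\theta_i-\bar\mu\|^2\ge\frac1{N^2}\sum_j\frac{\sigma^2}{(T-d_{ij})_++\sigma^2I_0}\ge\frac1N\cdot\frac{\sigma^2}{T-\frac1N\sum_j\min(d_{ij},T)+\sigma^2I_0}.
$$

At most $C_0N^{1-\eta'^2}$ nodes lie within distance $(1-\eta')\tau$ of $i$. For large $N$ and every $T\ge\tau$, it follows that

$$
\frac1N\sum_j\min(d_{ij},T)\ge(1-C_0N^{-\eta'^2})(1-\eta')\tau\ge(1-\eta)\tau+\sigma^2I_0 .
$$

Summing over $i$ proves (a).

**(b)** Let $\mu_j=\zeta_0+\zeta_j$, where $\zeta_0,\dots,\zeta_N$ are independent with density $p$. Again $B^2\le Nb^2$. Use noiseless observations.

Node $i$ learns at most the values $\mu_j$ for $j$ in the ball $\mathcal N$ of radius $T$ around it. For large $N$,

$$
|\mathcal N|\le C_0e^{2(1+\eta)\gamma T}\le C_0N^{1-\eta^2}\le N/2 .
$$

Write

$$
\bar\mu=\frac1N\sum_{j\in\mathcal N}\mu_j+\Big(1-\frac{|\mathcal N|}N\Big)\zeta_0+\frac1N\sum_{j\notin\mathcal N}\zeta_j .
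$$

The first term is a function of the data. The last term is centered and independent of $\zeta_0$ and the data. The data have Fisher information $|\mathcal N|I_0$ about $\zeta_0$. By van Trees, the Bayes risk of node $i$ is at least $1/(4I_0(|\mathcal N|+1))$. Summing over $i$ proves (b). ∎

## 5. Proof of Theorem 3

The algorithm has two phases. The first uses standard tools: Chebyshev preconditioning [2], accelerated stochastic gradient descent [20], and a constant step size followed by decreasing ones [21]. The second averages fresh oracle answers. A cancellation in this average produces the sharp factor $\rho$.

### 5.1 The dual problem

Let $G(Y)=\sum_ig_i(y_i)$ and $V=\{Y:\Pi Y=0\}$. The function $G$ is $1/\beta$-strongly convex and $1/\alpha$-smooth.

Let $Y^*$ have rows $\nabla f_i(\theta^*)$. Then $Y^*\in V$, and every row of $\Theta^*:=\nabla G(Y^*)$ equals $\theta^*$. Thus $\Theta^*\perp V$ and $Y^*$ minimizes $G$ on $V$. For $Y\in V$, the gap $D(Y)=G(Y)-G(Y^*)$ equals the Bregman divergence of $G$ between $Y$ and $Y^*$. Strong convexity gives

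$$
D(0)\le\tfrac\beta2\|P\nabla G(0)\|^2=\tfrac\beta2B^2.\tag{8}
$$

Let $A=I-C_K$. Applying $A$ costs $K$ rounds. We have $A\Pi=0$. Since $\delta_K\le1/\cosh2<1/3$, the spectrum of $A$ on $V$ lies in $[2/3,4/3]$. Equip $V$ with the inner product

$$
\langle U,U'\rangle_*=\tfrac2{3\beta}\langle U,A^{-1}U'\rangle,\qquad\text{so that}\qquad\tfrac1{2\beta}\|U\|^2\le\|U\|_*^2\le\tfrac1\beta\|U\|^2 .
$$

In this geometry, $G|_V$ is $1$-strongly convex and $2Q$-smooth, and its gradient is $\frac{3\beta}2A\nabla G$.

### 5.2 First phase

Put $a_0=(2Q)^{-1/2}$ and $a_k=2/\big((k-J)_++2/a_0\big)$. Start from $X_0=Z_0=0$. For $0\le k<2J$, set

$$
Y_k=\frac{X_k+a_kZ_k}{1+a_k},\qquad\Gamma_k=\tfrac{3\beta}2A\hat g_k,
$$

$$
X_{k+1}=Y_k-a_k^2\Gamma_k,\qquad Z_{k+1}=(1-a_k)Z_k+a_kY_k-a_k\Gamma_k,
$$

where $\hat g_k$ is the average of $q$ oracle answers at $Y_k$. All iterates lie in $V$. Given the past, $\Gamma_k$ is an unbiased gradient in the new geometry, with variance at most

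$$
s^2:=\tfrac{3\beta}2\cdot\tfrac43\cdot\frac{N\sigma^2}q=\frac{2\beta N\sigma^2}q .
$$

Let $\Phi_k=D(X_k)+\frac12\|Z_k-Y^*\|_*^2$. Consider one step, drop the index $k$, and condition on the past. Write $g=\mathbb E\Gamma$ and $U=(1-a)Z+aY-Y^*$. Smoothness and $a^2\le1/(2Q)$ give

$$
\mathbb ED(X^+)\le D(Y)-\tfrac{a^2}2\|g\|_*^2+\tfrac{a^2}2s^2 .
$$

Convexity of the squared norm gives

$$
\tfrac12\mathbb E\|Z^+-Y^*\|_*^2\le\tfrac{1-a}2\|Z-Y^*\|_*^2+\tfrac a2\|Y-Y^*\|_*^2-a\langle g,U\rangle_*+\tfrac{a^2}2\big(\|g\|_*^2+s^2\big).
$$

Since $a(Z-Y)=Y-X$, we have $aU=(1-a)(Y-X)+a(Y-Y^*)$. Strong convexity therefore gives

$$
D(Y)-a\langle g,U\rangle_*+\tfrac a2\|Y-Y^*\|_*^2\le(1-a)D(X).
$$

Combining the three inequalities yields

$$
\mathbb E\Phi_{k+1}\le(1-a_k)\mathbb E\Phi_k+a_k^2s^2 .
$$

The step sizes satisfy $2a_k-a_k^2\le2a_{k+1}$. By induction,

$$
\mathbb E\Phi_k\le(1-a_0)^{\min(k,J)}\Phi_0+2a_ks^2 .
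$$

Also $\Phi_0\le2D(0)\le\beta B^2$ by (8), and $a_{2J}\le2/J$. So $X:=X_{2J}$ satisfies

$$
\mathbb ED(X)\le\beta\mathcal E,\qquad\mathcal E:=e^{-J/\sqrt{2Q}}B^2+\frac{8N\sigma^2}{Jq}.\tag{9}
$$

### 5.3 Second phase

Let $\hat g$ be the average of $Jq$ fresh oracle answers at $X$. The output is $\hat\Theta=C_{K'}\hat g$. The total numbers of calls and rounds are as stated in the theorem.

Put $F=\nabla G(X)-\Theta^*$. By (5) and independence across nodes,

$$
\mathcal R\le\mathbb E\|\Pi F\|^2+\frac{\sigma^2}{Jq}+\delta_{K'}^2\Big(\mathbb E\|F\|^2+\frac{N\sigma^2}{Jq}\Big).\tag{10}
$$

For a convex $\ell$-smooth function, the squared distance between the gradients at two points is at most $2\ell$ times the Bregman divergence. Applied to $G$, this gives $\mathbb E\|F\|^2\le\frac2\alpha\mathbb ED(X)\le2Q\mathcal E$.

To bound $\Pi F$, let $H(Y)=G(Y)-\|Y\|^2/(2\beta)$. This function is convex and $\ell$-smooth with $\ell=1/\alpha-1/\beta$. Since $\Pi(X-Y^*)=0$, the quadratic part cancels:

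$$
\Pi F=\Pi\big(\nabla H(X)-\nabla H(Y^*)\big).
$$

If $\ell=0$, then $\Pi F=0$. Otherwise let $D_H$ be the Bregman divergence of $H$ between $X$ and $Y^*$. Since $D_H\le\frac\ell2\|X-Y^*\|^2$,

$$
D(X)=D_H+\frac{\|X-Y^*\|^2}{2\beta}\ge\Big(1+\frac1{\beta\ell}\Big)D_H=\frac{D_H}{\alpha\ell}.
$$

Hence $\|\Pi F\|^2\le2\ell D_H\le2\alpha\ell^2D(X)$. As $\alpha\beta\ell^2=\rho$, inequality (9) gives $\mathbb E\|\Pi F\|^2\le2\rho\mathcal E$.

Finally, $N\sigma^2/(Jq)\le Q\mathcal E$, and the choice of $K'$ ensures $3Q\delta_{K'}^2\le\rho+1/N$. So (10) becomes

$$
\mathcal R\le\frac{\sigma^2}{Jq}+\Big(3\rho+\frac1N\Big)\mathcal E\le3Qe^{-J/\sqrt{2Q}}B^2+\frac{(9+24N\rho)\sigma^2}{Jq},
$$

where we used $\rho\le Q-1$. Substituting $Jq=S/3$ completes the proof. ∎

## 6. Proof of Theorem 4

Multiplying all $f_i$ by a constant only rescales the query points, so assume $\beta=1$. A function $g_i$ is then admissible exactly when it is $1$-strongly convex and $Q$-smooth.

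First take $f_i(\theta)=\frac12\|\theta-\mu e_1\|^2$ for all $i$, with $N(0,\sigma^2)$ noise in the first coordinate. Here $B=0$. The task is to estimate a Gaussian mean from $NS$ samples, so the worst-case risk, summed over nodes, is at least $\sigma^2/S$.

It remains to prove the lower bound $N\rho\sigma^2/(98304\,S)$ for $Q>1$, since the larger of the two bounds is at least $(1+N\rho)\sigma^2/(98305\,S)$.

The idea is that each node's optimal dual point must be located from essentially its own $S$ samples. We hide a small perturbation at that point, and the perturbations together determine $\theta^*$. Hiding information at a random location in high dimension is a standard device in oracle lower bounds; see, for example, [22].

### 6.1 The instances

Let $d=n-1$, and write $y=(u,w)\in\mathbb R\times\mathbb R^d$. Put

$$
p_1=\frac{Q-1}2,\qquad p_2=\frac{Q-1}{Q+1},\qquad\Lambda=\operatorname{diag}(p_1,p_2I_d),\qquad a=1+p_2<2,
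$$

$$
\nu=\frac{\sigma^2}{a^2dS},\qquad r^2=\frac{\nu d}{48}\ge\frac{\sigma^2}{192S}.
$$

Let $\phi(z)=\frac18z_1(1-\|z\|^2)_+^2$. This function is $C^1$, vanishes outside the unit ball, and has $\nabla\phi(0)=e_1/8$. Inside the ball,

$$
8\nabla^2\phi(z)=-4(1-\|z\|^2)(e_1z^\top+ze_1^\top+z_1I)+8z_1zz^\top .
$$

The right side has norm at most $12\|z\|-4\|z\|^3\le8$. So $\nabla\phi$ is $1$-Lipschitz.

Given $w_1,\dots,w_N\in\mathbb R^d$ with $\sum_iw_i=0$, put $c_i=(0,w_i)$. For $\omega\in\{-1,0,1\}$, define

$$
g_i^\omega(y)=\frac12(y-c_i)^\top(I+\Lambda)(y-c_i)+\omega p_2r^2\,\phi\Big(\frac{\Lambda^{1/2}(y-c_i)}{\sqrt{p_2}\,r}\Big).
$$

The gradient is Lipschitz, and the Hessian lies almost everywhere between $I$ and $I+2\Lambda\preceq QI$. Thus $f_i^\omega=(g_i^\omega)^*$ is admissible. The perturbation and its gradient vanish when $\|w-w_i\|>r$.

For every $i$,

$$
\nabla g_i^\omega(c_i)=\theta^\omega:=\frac{\omega r\sqrt{p_1p_2}}8e_1 .
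$$

Hence $\sum_i\nabla f_i^\omega(\theta^\omega)=\sum_ic_i=0$, so $\theta^\omega$ is the global minimizer. Since $p_1p_2\ge\rho/4$,

$$
\|\theta^{\pm1}\|^2\ge\frac{\rho\sigma^2}{49152\,S}.\tag{11}
$$

Draw $N$ independent $N(0,\nu I_d)$ vectors and subtract their mean to obtain the $w_i$. The $t$-th call at node $i$ has noise $(0,\xi_{i,t})$, where the $\xi_{i,t}$ are independent $N(0,\sigma^2I_d/d)$ vectors.

### 6.2 The algorithm misses the perturbations

Run the algorithm on the instance with $\omega=0$. The $t$-th call at node $i$, made at $(u,w)$, returns

$$
\big((1+p_1)u,\ aw+\Xi_{i,t}\big),\qquad\Xi_{i,t}=\xi_{i,t}-aw_i .
$$

All queries are therefore functions of the table $\Xi=(\Xi_{i,t})_{i\le N,\,t\le S}$ and the algorithm's random seed.

Condition on the table and the seed. The posterior of $(w_1,\dots,w_N)$ is an isotropic Gaussian on the subspace $\sum_iw_i=0$, with precision $1/\nu+a^2dS/\sigma^2=2/\nu$. Each $w_i$ thus has posterior covariance $\frac\nu2(1-\frac1N)I_d\succeq\frac\nu4I_d$.

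Among balls of a given radius, the one centered at the mean has the largest Gaussian mass. For any fixed $w$, the chi-square Chernoff bound then gives

$$
\mathbb P\big(\|w_i-w\|\le r\mid\Xi,\text{seed}\big)\le\mathbb P(\chi_d^2\le d/12)\le(e/12)^{d/2}\le2^{-d}.\tag{12}
$$

Let $\mathcal A$ be the event that both of the following hold in this run:

1. At every node $i$, the origin and all queries $(u,w)$ satisfy $\|w-w_i\|>r$.
2. $a^2\sum_i\|w_i\|^2\le4N\sigma^2/S$.

By (12), the first condition fails with probability at most $N(S+1)2^{-d}\le1/4$. By Markov's inequality, the second fails with probability at most $1/4$. So $\mathbb P(\mathcal A)\ge1/2$.

Now run the algorithm with $\omega=1$ and with $\omega=-1$, using the same $w_i$, noises and seed. On $\mathcal A$, induction over the calls shows that both runs coincide with the run for $\omega=0$. They therefore produce the same outputs. Since $\theta^{-1}=-\theta^{1}$, on $\mathcal A$ we have

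$$
\frac12\sum_{\omega=\pm1}\sum_i\|\hat\theta_i-\theta^\omega\|^2\ge N\|\theta^1\|^2 .
$$

On $\mathcal A$ we also have $\nabla g_i^{\pm1}(0)=(0,-aw_i)$, so both instances satisfy $B^2\le4N\sigma^2/S$. Multiply the last inequality by the indicator of $\mathcal A$, take expectations, and use (11). The worst-case risk over instances with $B^2\le4N\sigma^2/S$ is at least $N\rho\sigma^2/(98304\,S)$. ∎

## 7. Scope of the results

Like the method of [1], the averaging algorithm uses the horizon $T$ and bounds on the spectrum of $L$. The tuning in (4) also uses $N$.

Theorem 2 concerns the worst network for fixed $\kappa$ as $N\to\infty$. Particular graphs can allow smaller delays. The matrices in Lemma 5 may have off-diagonal entries of either sign, as the model of [1, 2] permits. For ordinary Laplacians, the $(p+1)$-regular non-bipartite Ramanujan graphs of [23] give $e^{2\gamma}=p$ and balls of size at most $3p^k$. Section 4.3 therefore yields the same sharp constants on those graphs, with $\kappa=\big(\frac{\sqrt p+1}{\sqrt p-1}\big)^2$.

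Theorems 3 and 4 use the mean squared error criterion of [1]. Theorem 4 requires dimension at least $4+\log_2(NS)$. The optimal dual rate in fixed dimension is not determined here.

## References

1. S. Zhang, A. Pananjady, J. Romberg. A dual accelerated method for online stochastic distributed averaging: From consensus to decentralized policy evaluation. arXiv:2207.11425, 2022.
2. K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, L. Massoulié. Optimal algorithms for smooth and strongly convex distributed optimization in networks. ICML, 2017.
3. P. Braca, S. Marano, V. Matta. Enforcing consensus while monitoring the environment in wireless sensor networks. *IEEE Trans. Signal Process.*, 2008.
4. A. Rogozin, M. Bochko, P. Dvurechensky, A. Gasnikov, V. Lukoshkin. An accelerated method for decentralized distributed stochastic optimization over time-varying graphs. CDC, 2021.
5. K. Yuan, X. Huang, Y. Chen, X. Zhang, Y. Zhang, P. Pan. Revisiting optimal convergence rate for smooth and non-convex stochastic decentralized optimization. NeurIPS, 2022.
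6. M. Sun, K. Yuan. Accelerated decentralized stochastic gradient descent for strongly convex optimization. arXiv:2606.07496, 2026.
7. D. Martínez-Rubio, V. Kanade, P. Rebeschini. Decentralized cooperative stochastic bandits. NeurIPS, 2019.
8. D. Yarmoshik, M. Klimenko. A communication complexity lower bound for nonuniformly convex consensus optimization. arXiv:2606.12675, 2026.
9. D. Dvinskikh, A. Gasnikov. Decentralized and parallel primal and dual accelerated methods for stochastic convex programming problems. arXiv:1904.09015, 2019.
10. E. Gorbunov, D. Dvinskikh, A. Gasnikov. Optimal decentralized distributed algorithms for stochastic convex optimization. arXiv:1911.07363, 2019.
11. A. Rogozin, A. Gasnikov, A. Beznosikov, D. Kovalev. Decentralized convex optimization over time-varying graphs: a survey. arXiv:2210.09719, 2022.
12. M. Zhu, S. Martínez. Discrete-time dynamic average consensus. *Automatica*, 2010.
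13. C. W. Clenshaw. A note on the summation of Chebyshev series. *Math. Tables Aids Comput.*, 1955.
14. J. Friedman, J.-P. Tillich. Laplacian eigenvalues and distances between subsets of a manifold. *J. Differential Geom.*, 2000.
15. M. Magee, D. Puder, R. van Handel. Strong convergence of uniformly random permutation representations of surface groups. arXiv:2504.08988, 2025, Theorem 1.2.
16. F. Jenni. Über den ersten Eigenwert des Laplace-Operators auf ausgewählten Beispielen kompakter Riemannscher Flächen. *Comment. Math. Helv.*, 1984.
17. M. Sekanina. On an ordering of the set of vertices of a connected graph. *Publ. Fac. Sci. Univ. Brno*, 1960.
18. M. E. Taylor. *Partial Differential Equations I*, Chapter 2. Springer, 1996.
19. R. D. Gill, B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*, 1995.
20. S. Ghadimi, G. Lan. Optimal stochastic approximation algorithms for strongly convex stochastic composite optimization, I and II. *SIAM J. Optim.*, 2012 and 2013.
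21. S. U. Stich. Unified optimal analysis of the (stochastic) gradient method. arXiv:1907.04232, 2019.
22. B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. NeurIPS, 2016.
23. A. Lubotzky, R. Phillips, P. Sarnak. Ramanujan graphs. *Combinatorica*, 1988.
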